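\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dg}{\mathsf{dgMan}}
\newcommand{\Der}{\mathsf{Der}}
\newcommand{\DMfd}{\mathsf{DMfd}}
\newcommand{\hh}{\widehat{h}}
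\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Dg-manifolds of given amplitude]{Derived Manifolds, Orbifolds and Schemes as Differential Graded Manifolds of Given Amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carchedi proved that inverting the weak equivalences between dg-manifolds of finite amplitude produces the $\infty$-category of derived manifolds. We prove that such an equivalence holds separately in each amplitude $1\le n\le\infty$, although for finite $n$ there are not enough path objects. In particular, the ordinary category of Kuranishi charts localizes to the $\infty$-category of quasi-smooth derived manifolds. The same proof applies to orbifolds, and to the algebraic dg-manifolds of Ciocan-Fontanine and Kapranov. As a consequence, every quasi-projective quasi-smooth derived scheme in characteristic zero is globally the derived zero locus of a section of a vector bundle on a smooth scheme.
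\end{abstract}

\maketitle
\tableofcontents

\part*{Introduction}

A dg-manifold has amplitude at most $n$ if its coordinates lie in cohomological degrees $-n,\dots,0$. Those of amplitude at most $1$ are the Kuranishi charts $(M,E,s)$ of moduli theory, consisting of a manifold, a vector bundle and a section. The main theorem of \cite{C} says that dg-manifolds of arbitrary finite amplitude, with their weak equivalences inverted, form the $\infty$-category $\DMfd$ of derived manifolds. It does not say what happens in a fixed amplitude. Path objects raise the amplitude, so the zigzags that compute maps between two Kuranishi charts pass through objects that are not Kuranishi charts. We show that these objects are never needed. Our argument does not require the spaces to be affine, and so it also proves the corresponding statement for orbifolds and for schemes.

\section*{Organization and main results}

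We work in three settings at once. The underlying space, or \emph{base}, of a dg-manifold is
\begin{itemize}
\item[(M)] a smooth manifold, or
\item[(O)] a smooth orbifold, or
\item[(A)] a smooth separated scheme of finite type over a field of characteristic zero.
\end{itemize}
Let $\dg_{\le n}$ be the category of dg-manifolds of amplitude at most $n$, and let $W$ be its class of weak equivalences. Let $\Der_{\le n}$ be the $\infty$-category of derived spaces of finite type whose cotangent complex has amplitude at most $n$. Here ``finite type'' includes the existence of a closed immersion into a base (Definition \ref{def:ft}).

\begin{theorem*}[Theorem \ref{thm:main}]
In each of the three settings, and for every $1\le n\le\infty$, there is a canonical equivalence of $\infty$-categories
$$\dg_{\le n}[W^{-1}]\stackrel{\sim}{\longrightarrow}\Der_{\le n}.$$
It is enough to invert the trivial fibrations.
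\end{theorem*}

In setting (M), the union of these equivalences over all finite $n$ is the theorem of \cite{C}. The case $n=1$ gives the following two statements.

\begin{corollary*}[Corollary \ref{cor:mfd}]
The localization of the ordinary category of Kuranishi charts at its weak equivalences is the $\infty$-category of quasi-smooth objects of $\DMfd$.
\end{corollary*}

\begin{corollary*}[Corollary \ref{cor:alg}]
Every quasi-projective quasi-smooth derived scheme over a field of characteristic zero is the derived zero locus of a section of a vector bundle on a smooth quasi-projective scheme.
\end{corollary*}

Section \ref{sec:history} discusses earlier work. Part \ref{part:bg} fixes definitions and collects standard facts, geometric ones in Section \ref{sec:dg} and categorical ones in Section \ref{sec:loc}. Part \ref{part:new} contains the new results. Its main idea is in Section \ref{sec:strict}. The difference between strict and derived maps is measured by functions of positive degree. Those of degree at most $n$ can be contracted along a functorial cylinder which does not raise the amplitude, and the others are polynomials in these. Section \ref{sec:res} uses this to build resolutions of finite amplitude, and Section \ref{sec:eq} proves the theorem.

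\section*{Conventions and notation}
\begin{itemize}
\item Localizations are taken in the $\infty$-categorical sense, and presheaves take values in spaces.
\item We grade homologically, so $\A_j$ is what \cite{C} would call the part of degree $-j$. For a complex $F$, we write $F_{\le j}$ for the subcomplex of terms of degree at most $j$, and $F_{>j}$ for the quotient. A complex is $j$-connective if its homology vanishes in degrees below $j$.
\item Vector bundles have bounded rank, and are identified with their sheaves of sections.
\item $\Gamma(M,F)=\Map(\cO_M,F)$ is the \emph{space} of derived sections of a complex $F$. Thus $\pi_0\Gamma(M,F[k])=H^k(M,F)$.
\item Dg-manifolds are written $\M,\N,\Y,\Z$, and derived spaces $X,Y,T$.
\end{itemize}

\section{Earlier work}\label{sec:history}

\subsection{Smooth geometry}
Derived manifolds were introduced by Spivak \cite{Sp} in the quasi-smooth case, and $\DMfd$ was characterized by a universal property in \cite{CS}. Behrend, Liao and Xu \cite{BLX1} showed that dg-manifolds of finite amplitude form a category of fibrant objects, and Carchedi \cite{C} identified its localization with $\DMfd$. Taroyan \cite{T} compared the associated categories of stacks.

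For finite $n$, the category $\dg_{\le n}$ does not inherit this structure, since the homotopy fibre of $*\to\R[-n]$ has amplitude $n+1$. For this reason Steffens \cite[\S1.1]{St} defines the homotopy category of Kuranishi charts as a full subcategory of that of all dg-manifolds, and distinguishes it from the localization of the category of Kuranishi charts. Our theorem shows that the two agree, even as $\infty$-categories.

On the level of objects, global Kuranishi presentations are well known in smooth geometry; see \cite{Sp,J}. For orbifolds they rest on Pardon's theorem on the existence of enough vector bundles \cite{P}, which we also use. What is new in settings (M) and (O) concerns the mapping spaces.

\subsection{Algebraic geometry}
Ciocan-Fontanine and Kapranov \cite{CFK}, following Kontsevich, defined dg-schemes and resolved quasi-projective ones by dg-manifolds of possibly infinite amplitude. To\"en and Vezzosi \cite{TV} regarded dg-schemes as derived stacks, and pointed out that the category obtained from dg-schemes by inverting quasi-isomorphisms is hard to describe. See also \cite[\S1.2]{EP}. Our theorem describes this localization for dg-manifolds with separated base.

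Algebraic Kuranishi charts are well known to exist locally. For a projective scheme with a perfect obstruction theory, which is less data than a derived structure, Oh and Thomas \cite{OT} construct a global ``complex'' Kuranishi chart, which need not be holomorphic. We know of no earlier proof of the global algebraic statement in Corollary \ref{cor:alg}.

Three of our ingredients adapt known arguments. Lemma \ref{lem:res} is the Koszul--Tate construction, as in \cite{CFK}. Lemma \ref{lem:trunc} is a version of the cancellation of generators in \cite{BLX2}. The proof of full faithfulness for $n=\infty$ is a form of Cisinski's approximation theorem \cite[\S7.6]{Ci}.

\part{Background}\label{part:bg}

\section{Dg-manifolds and derived spaces}\label{sec:dg}

\subsection{The three settings}
Fix one of the following.
\begin{itemize}
\item[(M)] A \textbf{base} is a second countable Hausdorff manifold of bounded dimension. A \textbf{derived space} is a derived $C^\infty$-scheme \cite{N,St}.
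\item[(O)] A base is a second countable separated smooth orbifold, not necessarily effective, of bounded dimension and with isotropy groups of bounded order. A derived space is a derived Deligne--Mumford $C^\infty$-stack. Sheaves live on the \'etale site, and local assertions are made in charts.
\item[(A)] A base is a smooth separated scheme of finite type over a fixed field $k$ of characteristic zero. A derived space is a derived $k$-scheme. Modules are quasi-coherent, and ``submersion'' means smooth morphism. One may instead require all bases to be quasi-projective; the proofs do not change.
\end{itemize}
Bases are closed under products, pullbacks along submersions, open subsets, affine bundles and Grassmann bundles. They embed fully faithfully in derived spaces, and the embedding preserves pullbacks along submersions.

In settings (M) and (O), the global sections functor is exact on $\cO_M$-modules, by partitions of unity and averaging. In setting (A) it has finite cohomological dimension. Call an $\cO_M$-module \textbf{finite} if it is locally finitely generated and its fibres have bounded dimension.

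\begin{lemma}\label{lem:gen}
Let $F$ be a complex of modules on a base $M$, and let $I\to F$ be a morphism in the derived category. If $H_i(I)$ is finite, there are a vector bundle $P$ and a morphism $P[i]\to I$, surjective on $H_i$, such that $P[i]\to F$ is represented by a chain map.
\end{lemma}

\begin{proof}
Replacing $I$ by a quasi-isomorphic complex, we may assume that $I\to F$ is a chain map. In setting (A) this can be done with complexes of quasi-coherent sheaves \cite{BN}. We need a map from a vector bundle to the cycles $Z_i(I)$ which surjects onto $G=H_i(I)$.

In setting (A), some coherent subsheaf of $Z_i(I)$ surjects onto $G$. It is a quotient of a vector bundle because $M$ is smooth and separated \cite[Exercise III.6.8]{H}.

In the other settings, exactness of global sections reduces us to finding a surjection $P\to G$. There is a vector bundle $V$ whose fibre at each point contains every irreducible representation of the isotropy group. In (M), take $V=\cO_M$. In (O), $M$ is the quotient of a manifold by a unitary group \cite[Corollary 1.3]{P}, so it carries a complex bundle with faithful fibres. By the Burnside--Brauer theorem we may take for $V$ the sum of its first few tensor powers.

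Let $r$ bound the fibre dimensions of $G$. By averaging and Nakayama's lemma, there is a surjection $V^{\oplus r}\to G$ near each point. The coarse space of $M$ has finite covering dimension $d$, so this cover is refined by a union of $d+1$ families of pairwise disjoint open sets. A partition of unity now gives a surjection $V^{\oplus r(d+1)}\to G$.
\end{proof}

\begin{lemma}\label{lem:kill}
Let $U$ be a vector bundle on a base $M$, and let $o\in H^k(M,U)$ with $k\ge1$. There is a subbundle inclusion $\cO_M\hookrightarrow B$ such that $o$ maps to zero in $H^k(M,U\otimes B)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:gen} in degree $0$ to the fibre of $o:\cO_M\to U[k]$. We obtain a surjection $P\to\cO_M$ whose composite with $o$ vanishes. Take $B=P^\vee$.
\end{proof}

\subsection{Dg-manifolds}
\begin{definition}
A \textbf{dg-manifold} $\M=(M,\A)$ is a base $M$ with a sheaf of commutative dg-algebras $\A=\bigoplus_{j\ge0}\A_j$ such that $\A_0=\cO_M$, each $Q_j=(\A_{>0}/\A_{>0}^2)_j$ is a vector bundle, and $\A$ is locally free as a graded commutative $\cO_M$-algebra. It has \textbf{amplitude at most $n$} if $Q_j=0$ for $j>n$. A morphism $\M\to\N=(N,\B)$ is a map $f:M\to N$ with a map of dg-$\cO_M$-algebras $f^*\B\to\A$.
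\end{definition}

We write $\dg_{\le n}$ for the resulting category, which is a $(2,1)$-category in setting (O). For $n=\infty$ there is no condition on the amplitude. We write $\A_j(\M)$ and $Q_j(\M)$ when $\M$ varies. The differential is $\cO_M$-linear, so $\A$ is a complex of vector bundles. In setting (A), the surjections $\A_j\to Q_j$ need not split globally.

A morphism $\M\to\N$ is a \textbf{fibration} if $M\to N$ is a submersion and each $f^*Q_j(\N)\to Q_j(\M)$ is a subbundle inclusion. We denote the cokernels by $R_j$. Then $\A$ is locally free over $f^*\B$ on the $R_j$. Pullbacks of fibrations exist and are fibrations, and $\dg_{\le n}$ is closed under them.

\subsection{Realization}
The ideal $d\A_1\subset\cO_M$ defines the classical locus $Z\subset M$, outside which $\A$ is acyclic. The \textbf{realization} of $\M$ is the derived space $|\M|=(Z,\A|_Z)$; compare \cite[\S5.1]{C} and \cite[\S1.2]{EP}. It is the relative spectrum of $\A$. That is, for a map $g:T\to M$ from a derived space,
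\begin{equation}\label{eq:spec}
\Map_{/M}(T,|\M|)\simeq\Map_{\cO_T\text{-alg}}(g^*\A,\cO_T).
\end{equation}
No $C^\infty$-structure appears on the right. Indeed, $\A$ is locally obtained from $\cO_M$ by adjoining generators of positive degree. For commutative algebras and $C^\infty$-algebras alike, an extension of a map over such a generator is a nullhomotopy of the image of its differential.

By \eqref{eq:spec}, realization preserves pullbacks along fibrations. For a vector bundle $U$ on $M$ we have $\Gamma(|\M|,U)=\Gamma(M,U\otimes\A)$.

A morphism is a \textbf{weak equivalence} if its realization is an equivalence. In setting (M) and finite amplitude this is the notion of \cite{BLX1}, by \cite[\S5]{C}. In setting (A) it is the notion of quasi-isomorphism of \cite{CFK}. A \textbf{trivial fibration} is a fibration which is a weak equivalence. Trivial fibrations are stable under composition and pullback.

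\subsection{The cotangent complex}
Besides base change and the transitivity sequence, we use two facts.

\begin{itemize}
\item[(L1)] For a fibration $\M\to\N$, the fibre of $\LL_{|\M|/|\N|}$ at a classical point $x$ is the complex
$$\cdots\to R_2(x)\to R_1(x)\to\Omega_{M/N}(x),$$
whose differential is the linear part of $d$.
\item[(L2)] Let $i:X\to Y$ be a closed immersion, and let $C_{X/Y}$ be the cofibre of $\cO_Y\to i_*\cO_X$. It is $1$-connective. If it is $j$-connective, then the natural map $\cO_X\otimes_{\cO_Y}C_{X/Y}\to\LL_{X/Y}$ has $2j$-connective fibre. Hence $C_{X/Y}\to\LL_{X/Y}$ has $(2j-1)$-connective fibre.
\end{itemize}
Fact (L2) is the Hurewicz theorem of \cite[\S7.4.3]{HA}. It applies in the smooth settings because the $C^\infty$ and algebraic cotangent complexes of a closed immersion agree; this result of Steffens is recalled in \cite[\S5.2]{C}. It follows that if $C_{X/Y}$ is $j$-connective with $j\ge2$, then $H_j(C_{X/Y})=H_j(\LL_{X/Y})$. In particular, if $C_{X/Y}$ is $2$-connective and $\LL_{X/Y}=0$, then $i$ is an equivalence.

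\begin{definition}\label{def:ft}
A derived space $X$ is of \textbf{finite type} if
\begin{enumerate}
\item it admits a closed immersion into a base;
\item its classical truncation $X_{\mathrm{cl}}$ is locally of finite presentation, and $\LL_X$ is locally almost perfect;
\item for each $j$, the spaces $H_j(\LL_X\otimes k(x))$ have bounded dimension as $x$ ranges over the points of $X$.
\end{enumerate}
A complex has \textbf{amplitude at most $n$} if its fibres have no homology in degrees above $n$. We write $\Der_{\le n}$ for the $\infty$-category of derived spaces $X$ of finite type such that $\LL_X$ has amplitude at most $n$. Objects of $\Der_{\le1}$ are \textbf{quasi-smooth}.
\end{definition}

By (L1), realization sends $\dg_{\le n}$ to $\Der_{\le n}$. So every condition in this definition is necessary for Theorem \ref{thm:main}.

For $X$ of finite type, put $c(X)=0$ in settings (M) and (O), and $c(X)=\dim X_{\mathrm{cl}}$ in setting (A). If $Y_{\mathrm{cl}}=X_{\mathrm{cl}}$ and $F$ is an $r$-connective $\cO_Y$-module, then
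\begin{equation}\label{eq:cd}
H^q(Y,F)=0\qquad\text{whenever } q+r>c(X).
\end{equation}

\section{Localization and presheaves}\label{sec:loc}

Let $\K=\dg_{\le n}$, and let $S$ be its class of trivial fibrations. Write $h(\M)$ for the presheaf on $\K$ represented by $\M$. Let $L$ be the left Kan extension from presheaves on $\K$ to presheaves on $\K[S^{-1}]$. It preserves colimits and representables. Its right adjoint is fully faithful, with image the presheaves that invert $S$.

\begin{definition}
A map of presheaves $F\to G$ is a \textbf{universal equivalence} if, for every map $h(\M)\to G$, the map $L(F\times_Gh(\M))\to Lh(\M)$ is an equivalence. It is \textbf{universally $i$-connective} if all these maps have $i$-connective fibres.
\end{definition}

\begin{lemma}\label{lem:univ}
\leavevmode
\begin{enumerate}
\item Both classes of maps are stable under pullback. The functor $L$ sends them to equivalences and to $i$-connective maps, respectively.
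\item Universal equivalences are closed under composition, retracts and sequential colimits.
\item Let $\M'\to\M$ be a trivial fibration. If $L$ inverts the pullback to $h(\M')$ of a map $F\to h(\M)$, then $L$ inverts $F\to h(\M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every presheaf is a colimit of representables, and colimits of presheaves are stable under pullback. Equivalences and $i$-connective maps are stable under colimits. This gives (1), and closure under composition follows. Retracts are clear. For sequential colimits, note that a map from a representable factors through a finite stage. For (3), the map $h(\M')\to h(\M)$ is a universal equivalence, because trivial fibrations are stable under pullback. So $L$ inverts three sides of the pullback square, and hence the fourth.
\end{proof}

Put $\hh(\N)=\Map(|-|,|\N|)$. This presheaf inverts $S$. A morphism $p:\N'\to\N$ in $\K$ has a comparison map
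$$c_p:h(\N')\longrightarrow h(\N)\times_{\hh(\N)}\hh(\N').$$
We call $p$ \textbf{good} if $c_p$ is a universal equivalence. A map from $h(\M)$ to the target of $c_p$ is a morphism $f:\M\to\N$ together with a lift $\sigma:|\M|\to|\N'|$ of $|f|$. We write $\Str(f,\sigma)\to h(\M)$ for the corresponding pullback of $c_p$. It is the presheaf of strictifications of $\sigma$.

\begin{lemma}\label{lem:good}
\leavevmode
\begin{enumerate}
\item Good morphisms are closed under composition.
\item If $\N\to*$ is good for every $\N$, then realization is fully faithful on $\K[S^{-1}]$.
\item Let $p$ be a fibration, let $(f,\sigma)$ be as above, and put $\Y=\M\times_\N\N'$. Suppose that $q:\M'\to\Y$ is a fibration in $\K$, and that the section $\sigma:|\M|\to|\Y|$ lifts to an equivalence $|\M|\simeq|\M'|$. Then $\M'\to\M$ is a trivial fibration, and $h(\M')\to h(\M)$ factors as
$$h(\M')\xrightarrow{\ c_q\ }\Str(f,\sigma)\longrightarrow h(\M).$$
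\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $c_{pq}$ is $c_q$ followed by a pullback of $c_p$.

(2) The hypothesis gives $Lh(\N)\simeq\hh(\N)$, and $Lh(\N)$ is the presheaf represented by $\N$ on $\K[S^{-1}]$.

(3) The first assertion is clear. Both $h$ and $\hh$ preserve the pullback defining $\Y$, and $\sigma$ is a section of $|\Y|\to|\M|$. Hence
$$\Str(f,\sigma)\simeq h(\Y)\times_{\hh(\Y)}\hh(\M)\simeq h(\Y)\times_{\hh(\Y)}\hh(\M'),$$
where $\hh(\M)\to\hh(\Y)$ is induced by $\sigma$. This is the target of $c_q$.
\end{proof}

\part{New Results}\label{part:new}

\section{Strictification in bounded amplitude}\label{sec:strict}

\subsection{Cells and stabilizations}
Let $\N=(N,\B)$ be a dg-manifold and let $j\ge0$. Consider an extension of complexes of vector bundles
\begin{equation}\label{eq:cell}
0\to\B_{\le j}\to\C\to P[j]\to0,
\end{equation}
with connecting morphism $\lambda:P[j-1]\to\B_{\le j}$. It determines a fibration $\N'\to\N$, which we call a \textbf{$j$-cell} with bundle $P$. The lifts of $f:(M,\A)\to\N$ to $\N'$ are the chain maps $f^*\C\to\A$ extending $f^*\B_{\le j}\to\A$.

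For $j=0$, the cell is pulled back from the affine bundle of retractions $\C\to\cO_N$, and every affine bundle arises in this way. For $j\ge1$, the base of $\N'$ is $N$ and its algebra is $\B\otimes_{\Sym\B_{\le j}}\Sym\C$. Locally this is $\B$ with a basis of $P$ adjoined in degree $j$. In particular, a chain map $P[j-1]\to\B$ determines a $j$-cell.

By \eqref{eq:spec}, the lifts of a map $T\to|\N|$ to $|\N'|$ are the nullhomotopies of the map $P|_T[j-1]\to\cO_T$ induced by $\lambda$. The relative cotangent complex of the cell is the pullback of $P[j]$.

A fibration is \textbf{special} if its map of bases is a finite composite of affine bundles and open immersions. Special fibrations are stable under composition and pullback. For finite $n$, a special fibration in $\dg_{\le n}$ is a finite composite of cells and open immersions in $\dg_{\le n}$. To see this, first pull back along the map of bases, and then adjoin the relative generators in order of degree.

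Let $U$ be a vector bundle on the base of $\M$, and let $a\ge1$. The \textbf{stabilization} $\M\langle U,a\rangle\to\M$ is obtained by adjoining $U$ in degree $a$ and a copy $dU$ of $U$ in degree $a-1$. For $a=1$, this replaces the base by the total space of $U^\vee$. The lifts of $f:\M'\to\M$ to $\M\langle U,a\rangle$ are the linear maps $f^*U\to\A_a(\M')$.

The stabilization is a special trivial fibration, since a derived lift consists of a map $U|_T[a-1]\to\cO_T$ and a nullhomotopy of it. More generally, a subbundle inclusion $U\subset U'$ induces a special trivial fibration $\M\langle U',a\rangle\to\M\langle U,a\rangle$. If $a\le n$, these constructions preserve $\dg_{\le n}$.

\subsection{Negligible complexes}
For the rest of this section, $n\ge1$ is finite, $\K=\dg_{\le n}$, and $\N$ is an object of $\K$.

A \textbf{natural complex} $H$ assigns to each $\M\in\K_{/\N}$ a complex $H(\M)$ of vector bundles on $M$ in nonnegative degrees. It assigns to each $f:\M'\to\M$ a chain map $f^*H(\M)\to H(\M')$, functorially in $f$. A \textbf{natural bundle} is a natural complex concentrated in degree $0$. Examples are the $\A_j$ and the $Q_j$, placed in degree $0$, the pullbacks of bundles on $N$, and tensor products of these.

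The spaces $\Gamma(M,H(\M))$ form a presheaf on $\K_{/\N}$. We regard it as a presheaf $\Gamma(H)$ on $\K$ over $h(\N)$. It has a zero section $h(\N)\to\Gamma(H)$.

\begin{definition}
A natural complex $H$ is \textbf{negligible} if, for every natural bundle $V$ and every $k\ge1$:
\begin{itemize}
\item[(i)] for every $\M\in\K_{/\N}$, each class in $H^k(M,V(\M)\otimes H(\M))$ maps to zero under some special trivial fibration $\M'\to\M$ in $\K$;
\item[(ii)] the zero section of $\Gamma(V\otimes H[k])$ is a universal equivalence.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:closure}
Negligible complexes are closed under tensoring with natural bundles, the shift $[1]$, direct summands, extensions, and increasing unions that stabilize in each degree. If $0\to H'\to H\to H''\to0$ is exact and $H'$ and $H$ are negligible, then so is $H''$.
\end{lemma}

\begin{proof}
The first three assertions are immediate. Suppose that $H$ is an extension of $H''$ by $H'$, and that both of these are negligible. For (i), kill the image of a class in the cohomology of $V\otimes H''$, lift the class to $V\otimes H'$, and kill it there. For (ii), factor the zero section as
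$$h(\N)\to\Gamma(V\otimes H'[k])\to\Gamma(V\otimes H[k]).$$
The second map is a pullback of the zero section of $\Gamma(V\otimes H''[k])$, so Lemma \ref{lem:univ} applies.

Each base has finite cohomological dimension. Therefore $\Gamma(V\otimes-[k])$ takes an increasing union that stabilizes in each degree to the colimit of presheaves, and both (i) and (ii) pass to this colimit. For the last assertion, $H''$ is naturally quasi-isomorphic to the cone of $H'\to H$, which is an extension of $H'[1]$ by $H$.
\end{proof}

\begin{lemma}\label{lem:cyl}
The natural bundle $\A_a$ is negligible for $1\le a\le n$.
\end{lemma}

\begin{proof}
For $\M\in\K$, put $\Cyl(\M)=\M\langle\A_a(\M),a\rangle$. It lies in $\K$. Let $p:\Cyl(\M)\to\M$ be the projection, and let
$$\tau:p^*\A_a(\M)\to\A_a(\Cyl(\M))$$
be the universal linear map. The zero and identity endomorphisms of $\A_a(\M)$ define sections $i_0$ and $i_1$ of $p$, with $i_0^*\tau=0$ and $i_1^*\tau=\id$. By the universal property of stabilizations, $\Cyl$ is a functor, and $p$, $\tau$, $i_0$, $i_1$ are natural.

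\emph{Condition \textup{(i)}.} Let $o\in H^k(M,V(\M)\otimes\A_a(\M))$, and choose $\cO_M\hookrightarrow B$ killing $o$ as in Lemma \ref{lem:kill}. Let $r:\M'\to\M$ be the pullback along $i_1$ of the special trivial fibration
$$\M\langle\A_a(\M)\otimes B,a\rangle\to\Cyl(\M).$$
By construction, $r^*\A_a(\M)\to\A_a(\M')$ factors through $r^*(\A_a(\M)\otimes B)$. Hence $o$ maps to zero on $\M'$.

\emph{Condition \textup{(ii)}.} The pullback of the zero section along a point $o\in\Gamma(M,V\otimes\A_a[k])$ is the presheaf of paths from $o$ to $0$. By (i) and Lemma \ref{lem:univ}(3), we may assume that $o=0$. The pullback is then the presheaf $G=\Gamma(V\otimes\A_a[k-1])$ on $\K_{/\M}$. We must show that $LG\to Lh(\M)$ is an equivalence.

Tensoring $\tau$ with the structure map of $V$ gives a natural map
$$\ell:G(\M')\to G(\Cyl(\M')),\qquad i_0^*\ell=0,\qquad i_1^*\ell=\id.$$
These identities hold strictly for the underlying maps of vector bundles, so they hold coherently for derived sections.

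Let $\pi:\mathcal E\to\K_{/\M}$ be the category of elements of $G$, and let $z$ be its zero section, so that $\pi z=\id$. Define $\Phi:\mathcal E\to\mathcal E$ by $\Phi(\M',u)=(\Cyl(\M'),\ell u)$. Then $i_1$ and $i_0$ give natural transformations
$$\id\Longrightarrow\Phi\Longleftarrow z\pi.$$
Their components lie over sections of trivial fibrations. So $\pi$ becomes an equivalence when we invert, in both $\mathcal E$ and $\K_{/\M}$, the arrows that become invertible in $\K[S^{-1}]$.

Now $LG$ and $Lh(\M)$ are the colimits of $\M'\mapsto Lh(\M')$ over $\mathcal E$ and $\K_{/\M}$, respectively. Both diagrams factor through the localizations just described, and localization functors are cofinal \cite[Proposition 7.1.10]{Ci}. Hence the two colimits agree.
\end{proof}

\begin{proposition}\label{prop:negl}
The natural bundle $\A_j$ is negligible for every $j\ge1$. The natural complex $\A_{>j}[-j-1]$ is negligible for every $j\ge0$.
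\end{proposition}

\begin{proof}
We prove by induction on $j\ge1$ that $\A_j$ and $Q_j$ are negligible. There is a natural exact sequence
$$0\to(\A_{>0}^2)_j\to\A_j\to Q_j\to0.$$
The powers of $\A_{>0}$ give a finite natural filtration of the left term, whose graded pieces are the $(\Sym^rQ)_j$ for $r\ge2$. In characteristic zero, $(\Sym^rQ)_j$ is a natural summand of
$$\bigoplus_{a_1+\dots+a_r=j}Q_{a_1}\otimes\dots\otimes Q_{a_r},$$
and here $1\le a_1<j$. By induction and Lemma \ref{lem:closure}, the left term is negligible. If $j>n$, then $Q_j=0$ and we are done. If $j\le n$, then $\A_j$ is negligible by Lemma \ref{lem:cyl}, and so is the quotient $Q_j$ by Lemma \ref{lem:closure}.

Finally, $\A_{>j}[-j-1]$ is the increasing union of its bounded subcomplexes. These are finite extensions of the $\A_{j+1+r}[r]$ with $r\ge0$.
\end{proof}

\subsection{Special fibrations are good}

\begin{theorem}\label{thm:good}
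For finite $n\ge1$, every special fibration in $\dg_{\le n}$ is good.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:good}(1), it suffices to treat open immersions and cells.

Consider the open immersion defined by $U\subset N$. A pair $(f,\sigma)$ is a morphism $f:\M\to\N$ that sends the classical locus into $U$. Then $\Str(f,\sigma)$ is represented by the trivial fibration $\M|_{f^{-1}U}\to\M$, as required.

Now let $p:\N'\to\N$ be the $j$-cell defined by \eqref{eq:cell}, and let $f:(M,\A)\to\N$ be a morphism. A strict lift of $f$ determines an extension of $f^*\B_{\le j}\to\A_{\le j}$ over $f^*\C$ in the derived category. Equivalently, it determines a nullhomotopy of
$$\lambda_f:f^*P[j-1]\to\A_{\le j}.$$
This identifies the set of strict lifts with the space of such nullhomotopies. Indeed, both are sheaves on $M$. Locally $P$ is free and \eqref{eq:cell} splits in degree $j$, and then both are the set of maps $u:f^*P\to\A_j$ with $du=\lambda_f$, because $\A_{\le j}$ has no terms above degree $j$.

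The lifts of $|f|$ are the nullhomotopies of the composite $f^*P[j-1]\to\A$. The fibre of $\A_{\le j}\to\A$ is $\A_{>j}[-1]$. So $\lambda_f$, together with a lift of $|f|$, is a point of
$$\Gamma(M,f^*P^\vee\otimes\A_{>j}[-j]),$$
and a strictification of the lift is a path from this point to zero. These identifications are natural in $\M$. They exhibit $c_p$ as a pullback of the zero section of $\Gamma(P^\vee\otimes H[1])$, where $H=\A_{>j}[-j-1]$. This zero section is a universal equivalence by Proposition \ref{prop:negl}.
\end{proof}

\begin{corollary}\label{cor:strict}
Let $\N=(N,\B)$ have finite amplitude, let $U$ be a vector bundle on $N$, and let $j\ge0$. Any morphism $U[j]\to\B$ in the derived category is represented by a chain map after pullback along a special trivial fibration of finite amplitude.
\end{corollary}

\begin{proof}
The composite $U[j]\to\B_{>j}$ is a class in $H^1(N,U^\vee\otimes\B_{>j}[-j-1])$. By Proposition \ref{prop:negl} we may assume that it vanishes. The morphism then lifts to $\B_{\le j}$. Since this complex has no terms above degree $j$, a morphism $U[j]\to\B_{\le j}$ is a map from $U$ to the cycles of degree $j$.
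\end{proof}

\section{Resolutions}\label{sec:res}

\subsection{Resolutions of infinite amplitude}

\begin{lemma}\label{lem:emb}
Let $\iota:X\to M$ be a closed immersion of a derived space into a base, and let $g:X\to N$ be a map to a base. Then $(\iota,g)$ lifts to a closed immersion of $X$ into the total space $V$ of a vector bundle on $M\times N$.
\end{lemma}

\begin{proof}
In settings (M) and (A), $N$ is separated and we take the zero bundle.

In setting (O), the map $(\iota,g)$ is a pullback of the diagonal of $N$ followed by a closed immersion. So over a small chart of $M\times N$, the space $X$ is a disjoint union of boundedly many closed subspaces. Hence $H_0((\iota,g)_*\cO_X)$ is finite. By Lemma \ref{lem:gen} there is a map $P\to(\iota,g)_*\cO_X$ which is surjective on $H_0$. It defines a lift of $X$ to the total space $V$ of $P^\vee$. Over a chart, each of the closed subspaces maps to $V$ by a closed immersion. Their images are disjoint, since $P$ surjects onto the product of their structure sheaves.
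\end{proof}

\begin{lemma}\label{lem:res}
Let $X$ be of finite type, and let $X\to|\N|$ be a closed immersion. There is a tower
$$\cdots\to\N^{(2)}\to\N^{(1)}\to\N^{(0)}=\N$$
with compatible lifts $X\to|\N^{(j)}|$, such that $\N^{(j)}\to\N^{(j-1)}$ is a $j$-cell and $C_{X/|\N^{(j)}|}$ is $(j+1)$-connective. The limit of the tower is a dg-manifold with realization $X$.
\end{lemma}

\begin{proof}
Suppose that $\N^{(j-1)}=(N,\B)$ has been constructed. Write $C$ and $\LL$ for the cofibre and the cotangent complex of $X\to|\N^{(j-1)}|$. Both are $j$-connective. By the transitivity sequence, $\LL$ is almost perfect and its fibres have bounded homology in each degree. So $H_j(\LL)$ is finite.

We claim that $H_j(C)$ is finite. For $j\ge2$ it equals $H_j(\LL)$. For $j=1$, let $J\subset H_0(\B)$ be the ideal of $X_{\mathrm{cl}}$, which is locally finitely generated. The module $H_1(C)$ surjects onto $J$ with kernel annihilated by $J$, and $H_1(C)/JH_1(C)=H_1(\LL)$ by (L2). It follows that lifts of local generators of $J$ and of $H_1(\LL)$ generate $H_1(C)$. Its fibres are those of $H_1(\LL)$ along $X$, and have dimension at most one elsewhere. This proves the claim.

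Apply Lemma \ref{lem:gen} to $C[-1]\to\B$ in degree $j-1$. We obtain a vector bundle $E_j$, a chain map $E_j[j-1]\to\B$, and a nullhomotopy of its composite with the map to $\cO_X$. The chain map defines the cell $\N^{(j)}=(N,\B')$, and the nullhomotopy defines the lift of $X$. The quotient $\B'/\B$ is $j$-connective, and $\B'/\B\to C$ is surjective on $H_j$. Its cofibre $C_{X/|\N^{(j)}|}$ is therefore $(j+1)$-connective.

The union of the algebras has a bundle of generators in each degree, and it maps quasi-isomorphically to $\cO_X$.
\end{proof}

\begin{corollary}\label{cor:res}
Let $X$ be of finite type and let $\Y\in\dg_{\le\infty}$. Any map $X\to|\Y|$ lifts to an equivalence $X\simeq|\M'|$ for some fibration $\M'\to\Y$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:emb} with $N$ the base of $\Y$. Pull $\Y$ back along the submersion $V\to N$, and apply Lemma \ref{lem:res}.
\end{proof}

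\subsection{Lowering the amplitude}

\begin{lemma}\label{lem:trunc}
Let $n\ge1$ be finite, and let $p:\M\to\N$ be a fibration with $\M$ of finite amplitude and $\N\in\dg_{\le n}$. Suppose that $\LL_{|\M|/|\N|}$ has amplitude at most $n$. Then there is a weak equivalence $w:\M'\to\M$ with $\M'\in\dg_{\le n}$ such that $pw$ is a fibration. If $p$ is special, so is $pw$.
\end{lemma}

\begin{proof}
Suppose that $\M=(M,\A)$ has amplitude at most $m$, where $m>n$. It suffices to lower $m$ by one. Let $\M^-=(M,\A^-)$, where $\A^-$ is generated by the elements of degree below $m$. Then $p$ factors as an $m$-cell $\M\to\M^-$, with bundle $P=Q_m$, followed by a fibration. The extension
$$0\to\A^-_m\to\A_m\to P\to0$$
has a class in $H^1(M,P^\vee\otimes\A^-_m)$. By Proposition \ref{prop:negl}, applied in $\dg_{\le m-1}$, this class is killed by a special trivial fibration over $\M^-$ of amplitude at most $m-1$. Pulling the cell back along it, we may assume that the extension splits. Choose a splitting $P\subset\A_m$.

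Consider the composite $P\xrightarrow{d}\A_{m-1}\to R_{m-1}$, where $R_{m-1}$ is the bundle of generators relative to $\N$. By (L1) and the hypothesis, it is injective at every classical point. After shrinking $M$ around the classical locus, it is a subbundle inclusion.

Let $\A'$ be the quotient of $\A$ by the dg-ideal generated by $P$ and $dP$. If $(u_\alpha)$ is a local basis of $P$, then the $u_\alpha$ and $du_\alpha$ are part of a system of free generators of $\A$ relative to $\N$. They have positive degree, since $m\ge2$. Hence $\M'=(M,\A')$ is a dg-manifold of amplitude at most $m-1$, and $\M'\to\N$ is a fibration.

Locally $\A'=\A\otimes_D\cO_M$, where $D=\cO_M[u_\alpha,du_\alpha]$. The map $D\to\cO_M$ is a quasi-isomorphism in characteristic zero, and $\A$ is a semifree $D$-module. So $\A\to\A'$ is a quasi-isomorphism.
\end{proof}

\subsection{Resolutions of finite amplitude}
We first show how to terminate a resolution once it has gone far enough.

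\begin{lemma}\label{lem:last}
Let $X$ be of finite type, let $\N$ have finite amplitude, and let $X\to|\N|$ be a closed immersion. Suppose, for some $j>c(X)$, that $C_{X/|\N|}$ is $(j+1)$-connective and that $\LL_{X/|\N|}\simeq U|_X[j+1]$ for a vector bundle $U$ on the base of $\N$. Then $X\to|\N|$ lifts to an equivalence $X\simeq|\N'|$ for some special fibration $\N'\to\N$ of finite amplitude.
\end{lemma}

\begin{proof}
Write $\N=(N,\B)$ and $C=C_{X/|\N|}$. By (L2), the fibre $F$ of $C\to\LL_{X/|\N|}$ is $(2j+1)$-connective. The obstruction to lifting $U[j+1]\to\LL_{X/|\N|}$ to $C$ lies in $H^{-j}(U^\vee\otimes F)$, which vanishes by \eqref{eq:cd}.

A lift is a morphism $U[j]\to\B$ with a nullhomotopy of its composite with the map to $\cO_X$. By Corollary \ref{cor:strict}, we may replace $\N$ by a special trivial fibration over it and assume that $U[j]\to\B$ is a chain map. Let $\N'\to\N$ be the resulting $(j+1)$-cell. The nullhomotopy lifts $X$ to $|\N'|$. In the transitivity sequence
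$$U|_X[j+1]\to\LL_{X/|\N|}\to\LL_{X/|\N'|}$$
the first map is the given equivalence, so $\LL_{X/|\N'|}=0$. Since $C_{X/|\N'|}$ is $2$-connective, $X\to|\N'|$ is an equivalence.
\end{proof}

\begin{proposition}\label{prop:graph}
Let $n\ge1$ be finite, let $\M\in\dg_{\le n}$, and let $g:|\M|\to N$ be a map to a base. There is a special fibration $\M'\to\M\times N$ in $\dg_{\le n}$ such that the graph of $g$ lifts to an equivalence $|\M|\simeq|\M'|$.
\end{proposition}

\begin{proof}
Put $X=|\M|$, and choose $V$ as in Lemma \ref{lem:emb}. Let $\Y\to\M\times N$ be the pullback of $V\to M\times N$. It is a special fibration in $\dg_{\le n}$. The closed immersion $X\to|\Y|$ is a section of $|\Y|\to X$, so
$$\LL_{X/|\Y|}\simeq P_0[1],\qquad P_0=\Omega_{V/M}|_X.$$

Fix $j>c(X)$ and apply Lemma \ref{lem:res}. Let $E_i$ be the bundle of the cell $\Y^{(i)}\to\Y^{(i-1)}$. There are cofibre sequences
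$$E_i|_X[i]\to\LL_{X/|\Y^{(i-1)}|}\to\LL_{X/|\Y^{(i)}|}$$
whose last term is $(i+1)$-connective. By induction, $\LL_{X/|\Y^{(i)}|}\simeq P_i[i+1]$, where $P_i$ is the vector bundle on $X$ which is the fibre of a surjection $E_i|_X\to P_{i-1}$.

Put $\Z=\Y^{(j)}$. We claim that, after replacing $\Z$ by a special trivial fibration of finite amplitude over it, each $P_i$ with $i\le j$ is the restriction of a vector bundle $U_i$ on the base of $\Z$. Such replacements do not change $|\Z|$, and they preserve the bundles already found.

The claim holds for $i=0$. Suppose that $P_{i-1}=U_{i-1}|_X$. The surjection $E_i|_X\to U_{i-1}|_X$ extends to $|\Z|$. Indeed, the obstruction lies in $H^0(E_i^\vee\otimes U_{i-1}\otimes C_{X/|\Z|})$, which vanishes by \eqref{eq:cd}. By Corollary \ref{cor:strict} in degree $0$, we may assume that the extension comes from a map $E_i\to U_{i-1}$ of bundles on the base. This map is surjective along the classical locus of $\Z$, which is that of $X$. After shrinking the base it is surjective everywhere, and we take its kernel for $U_i$. This proves the claim.

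Lemma \ref{lem:last} now gives a special fibration over $\Y$, of finite amplitude, with realization $X$. Its relative cotangent complex is $P_0[1]$, which has amplitude at most $1$. By Lemma \ref{lem:trunc}, we may take it in $\dg_{\le n}$.
\end{proof}

\section{The equivalence of $\infty$-categories}\label{sec:eq}

\subsection{Full faithfulness}

\begin{theorem}\label{thm:ff}
For $1\le n\le\infty$, realization is fully faithful on $\dg_{\le n}[S^{-1}]$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:good}(2), it suffices to show that $\N\to*$ is good for every $\N\in\dg_{\le n}$.

\emph{Case 1: $n$ is finite.} The projection $\N\to N$ to the base is a special fibration, so it is good by Theorem \ref{thm:good}. It remains to show that $N\to*$ is good. A point of the target of its comparison map is a map $g:|\M|\to N$. Let $q:\M'\to\M\times N$ be the special fibration of Proposition \ref{prop:graph}. Lemma \ref{lem:good}(3) gives maps
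$$h(\M')\xrightarrow{\ c_q\ }\Str(g)\longrightarrow h(\M).$$
The functor $L$ inverts their composite, which is a trivial fibration. It inverts $c_q$ by Theorem \ref{thm:good}. Hence it inverts $\Str(g)\to h(\M)$.

\emph{Case 2: $n=\infty$.} We show by induction on $i\ge-1$ that $c_p$ is universally $i$-connective for every fibration $p:\N'\to\N$. For $i=-1$ there is nothing to prove.

Assume the statement for $i$, and let $(f,\sigma)$ be given. Corollary \ref{cor:res} provides a fibration $q:\M'\to\M\times_\N\N'$ as in Lemma \ref{lem:good}(3). In
$$Lh(\M')\xrightarrow{\ Lc_q\ }L\Str(f,\sigma)\longrightarrow Lh(\M),$$
the composite is an equivalence, and the first map is $i$-connective by induction. A map with an $i$-connective section is $(i+1)$-connective \cite[Proposition 6.5.1.20]{HTT}. This completes the induction. A map of presheaves of spaces that is $i$-connective for all $i$ is an equivalence, so every fibration is good.
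\end{proof}

\subsection{Essential surjectivity}

\begin{proposition}\label{prop:es}
For $1\le n\le\infty$, every $X\in\Der_{\le n}$ is the realization of an object of $\dg_{\le n}$.
\end{proposition}

\begin{proof}
For $n=\infty$, apply Corollary \ref{cor:res} with $\Y=*$.

Let $n$ be finite. Choose a closed immersion of $X$ into a base $N$, and fix $j\ge n$ with $j>c(X)$. Apply Lemma \ref{lem:res} to $\N=N$, and put $Y=|\N^{(j)}|$. The complex $\LL_{X/Y}$ is almost perfect and $(j+1)$-connective. It has amplitude at most $j+1$, because $\LL_X$ and $\LL_Y$ have amplitude at most $j$. By Nakayama's lemma, $\LL_{X/Y}\simeq P[j+1]$ for a vector bundle $P$ on $X$.

We first extend $P$ to $Y$. Since $C_{X/Y}$ is $(j+1)$-connective, $X$ and $Y$ have the same Postnikov truncation $\tau_{\le j-1}$. Restrict $P$ to this truncation. The obstruction to extending a vector bundle from $\tau_{\le i-1}Y$ to the square-zero extension $\tau_{\le i}Y$ lies in
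$$H^{i+2}\big(X_{\mathrm{cl}},\,\mathcal{E}nd(P|_{X_{\mathrm{cl}}})\otimes H_i(\cO_Y)\big),$$
which vanishes for $i\ge j$. In the limit we obtain a vector bundle $\widetilde P$ on $Y$. The identification of $\widetilde P|_X$ with $P$ over $\tau_{\le j-1}X$ lifts to a map over $X$, because the obstruction lies in $H^1$ of a $j$-connective complex, which vanishes by \eqref{eq:cd}. This lift is an equivalence, since it is one on $X_{\mathrm{cl}}$.

Next we extend $\widetilde P$ to a base. By Lemma \ref{lem:gen}, it is a quotient of $V|_Y$ for some vector bundle $V$ on $N$. So it is the pullback of the tautological quotient bundle along a map $g:Y\to\Gr(V)$ to the Grassmann bundle of $V$. By Proposition \ref{prop:graph}, there is a trivial fibration $\M\to\N^{(j)}$ of finite amplitude with a morphism $\M\to\Gr(V)$ realizing $g$. The tautological bundle pulls back to a bundle $U$ on the base of $\M$ with $U|_X\simeq P$.

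Lemma \ref{lem:last} now shows that $X$ is the realization of a dg-manifold of finite amplitude. Lemma \ref{lem:trunc}, applied over the point, lowers its amplitude to $n$.
\end{proof}

\begin{theorem}\label{thm:main}
In each of the settings \textup{(M)}, \textup{(O)} and \textup{(A)}, and for every $1\le n\le\infty$, realization induces equivalences of $\infty$-categories
$$\dg_{\le n}[S^{-1}]\stackrel{\sim}{\longrightarrow}\dg_{\le n}[W^{-1}]\stackrel{\sim}{\longrightarrow}\Der_{\le n},$$
where $S$ is the class of trivial fibrations and $W$ is the class of weak equivalences.
\end{theorem}

\begin{proof}
The composite is an equivalence by Theorem \ref{thm:ff} and Proposition \ref{prop:es}. In particular, every weak equivalence is already invertible in $\dg_{\le n}[S^{-1}]$, so the first functor is an equivalence too.
\end{proof}

\subsection{Consequences}
An object of $\dg_{\le1}$ is a \textbf{Kuranishi chart}: a base $M$ with a vector bundle $E$ and a section $s$. A morphism $(M,E,s)\to(M',E',s')$ is a map $f:M\to M'$ with a linear map $E\to f^*E'$ sending $s$ to $f^*s'$. The realization of a chart is the derived zero locus of $s$.

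\begin{corollary}\label{cor:mfd}
In setting \textup{(M)}, for each finite $n\ge1$, the $\infty$-category $\dg_{\le n}[W^{-1}]$ is equivalent to the full subcategory of $\DMfd$ on the objects whose cotangent complex has amplitude at most $n$. In particular, the category of Kuranishi charts localizes to the $\infty$-category of quasi-smooth derived manifolds. Dg-manifolds of finite amplitude localize to $\DMfd$.
\end{corollary}

\begin{proof}
By \cite{CS}, as recalled in \cite[\S\S3--4]{C}, $\DMfd$ is the full subcategory of derived $C^\infty$-schemes on the spectra of retracts of finite cell algebras. It contains all manifolds and is closed under finite limits. Its objects are of finite type, and their cotangent complexes have finite amplitude.

Conversely, the realization of a dg-manifold of finite amplitude lies in $\DMfd$. Indeed, it is built from its base by finitely many cells of positive degree. A $j$-cell with bundle $P$ is a pullback of the zero section of $P^\vee[1-j]$, and this is the $(j-1)$-fold loop object of the total space of $P^\vee$ over the base.

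So Theorem \ref{thm:main} identifies $\Der_{\le n}$ with the stated subcategory. The last assertion, which is the theorem of \cite{C}, follows because localization commutes with the filtered union over $n$.
\end{proof}

\begin{corollary}\label{cor:alg}
Let $k$ be a field of characteristic zero, and let $1\le n\le\infty$. The localization at the quasi-isomorphisms of the category of dg-manifolds over $k$ with quasi-projective base and amplitude at most $n$ embeds fully faithfully in derived $k$-schemes. Its essential image consists of the quasi-projective derived schemes whose cotangent complex is almost perfect and of amplitude at most $n$.

In particular, every quasi-projective quasi-smooth derived $k$-scheme is the derived zero locus of a section of a vector bundle on a smooth quasi-projective $k$-scheme. Every quasi-projective local complete intersection over $k$ is the zero scheme of a regular section of such a bundle.
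\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} in setting (A) with quasi-projective bases. Here quasi-projective means admitting a closed immersion into an open subscheme of a projective space. The remaining finiteness conditions of Definition \ref{def:ft} hold because $X_{\mathrm{cl}}$ is of finite type over $k$. A local complete intersection is quasi-smooth. If it is the derived zero locus of $s$, then the Koszul complex of $s$ has no higher homology, so $s$ is regular.
\end{proof}

\begin{remark}
In setting (O), every base is a quotient of a manifold by a compact Lie group \cite[Corollary 1.3]{P}. The objects of $\dg_{\le1}$ are therefore the quotient stacks of smooth global Kuranishi charts in the sense of \cite{AMS}. Theorem \ref{thm:main} says that these charts and their stack morphisms determine all the mapping spaces between the derived orbifolds that they present.
\end{remark}

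\begin{remark}
The existence of a closed immersion into a base is part of the definition of $\Der_{\le n}$, and it is clearly necessary. It holds for all objects of $\DMfd$ and for all quasi-projective derived schemes. We have not studied which derived orbifolds satisfy it. Pardon \cite[Remark 1.5]{P} records that paracompact quasi-smooth ones do, provided that their isotropy groups, tangent spaces and obstruction spaces are bounded. Nothing above depends on this.
\end{remark}

\end{document}
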